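# Quasilinear Hamiltonian Schrödinger equations on tori below the energy-method threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that elliptic quasilinear Hamiltonian Schrödinger equations on $\mathbb T^d$ are locally well posed, for large data, in $H^s$ with $s>(d+5)/2$ if $d\ge2$ and $s>5/2$ if $d=1$. The previous threshold was $s>d/2+3$. We also show that for $d\ge 2$ the threshold cannot be lowered below $3$.

## 1. Introduction

Let $F(x,y_0,\dots,y_d)$ be a smooth real function on $\mathbb T^d\times\mathbb C^{d+1}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We study
$$
iu_t+(\partial_{\bar y_0}F)(x,u,\nabla u)-\sum_{j=1}^d\partial_{x_j}\big[(\partial_{\bar y_j}F)(x,u,\nabla u)\big]=0. \tag{1}
$$
We call $u$ *$c$-elliptic* if, at every point $(x,u(x),\nabla u(x))$ and for every $\xi\in\mathbb R^d$,
$$
\sum_{j,k=1}^d\xi_j\xi_k\,\partial_{y_j}\partial_{\bar y_k}F-\Big|\sum_{j,k=1}^d\xi_j\xi_k\,\partial_{\bar y_j}\partial_{\bar y_k}F\Big|\ge c|\xi|^2. \tag{2}
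$$

### Previous results

For polynomial $F$, independent of $x$ and satisfying (2) everywhere, Iandoli [8] proved local well-posedness for $s>d/2+3$, improving on Feola and Iandoli [6]. He obtained $s>d/2+2$ when the quasilinear term comes from $|\nabla h(|u|^2)|^2$. Berti, Maspero and Murgante [1] had obtained the latter threshold for the irrotational Euler–Korteweg system. To my knowledge these are the best results on tori for these classes; see also the recent account in [3].

Lower thresholds are known in other settings. On $\mathbb R^d$, cubic equations with scalar principal part and small data are well posed for $s>(d+5)/2$ by Marzuola, Metcalfe and Tataru [14], and for $s>(d+3)/2$ by Ifrim and Tataru [10, 11]. Those proofs use the escape of waves to infinity. On tori, Tu and Zhou [18] reach lower regularity for one particular geometric equation, the Schrödinger map flow.

### New results

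We say that $F$ is *quadratic in the gradient* if it is a polynomial of degree at most two in $(\nabla u,\nabla\bar u)$, with coefficients smooth in $(x,u)$. Define $s_*$ by the following table.

| Class | Threshold in [8] | $s_*$ |
|---|---|---|
| general $F$, $d\ge2$ | $d/2+3$ | $(d+5)/2$ |
| general $F$, $d=1$ | $7/2$ | $5/2$ |
| quadratic in the gradient, $d\ge1$ | $d/2+2$ (for a subclass) | $(d+3)/2$ |

**Theorem 1.** *Let $s\ge s_0>s_*$ and $R,c>0$. There is $T=T(F,s_0,R,c)>0$ such that, for every $c$-elliptic $u_0\in H^s(\mathbb T^d)$ with $\|u_0\|_{H^{s_0}}\le R$, equation (1) has a solution*
$$u\in C([0,T];H^s)\cap C^1([0,T];H^{s-2}),\qquad u(0)=u_0 .$$
*It is unique in $C([0,T];H^{s_0})$. On this set of data, the solution map is continuous from $H^s$ to $C([0,T];H^s)$ and Lipschitz from $L^2$ to $C([0,T];L^2)$.*

This gains half a derivative over the main theorem of [8] for $d\geq2$, and a full derivative for $d=1$. The hypotheses are also weaker: $F$ need not be polynomial, it may depend on $x$, and (2) is required only along the datum. The last row of the table includes potential Euler–Korteweg flows, with $u=\rho+i\phi$ formed from the density $\rho>0$ and the velocity potential $\phi$.

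**Theorem 2.** *Let $d\ge2$. There is a polynomial $F(\nabla u)$, satisfying (2) everywhere, with the following property. For each $1<s<3$ there are smooth solutions $u_n$ of (1) on intervals $[0,t_n]$ such that*
$$t_n\to0,\qquad \|u_n(0)\|_{H^s}\to0,\qquad \|u_n(t_n)\|_{H^s}\to\infty .$$

Thus the one-dimensional threshold $5/2$ fails in higher dimensions, and the optimal threshold on $\mathbb T^2$ lies in $[3,7/2]$. I do not claim that $s_*$ is optimal.

### Method

The condition $s>d/2+3$ makes the time derivative of the principal coefficients bounded. We replace this bound by a space-time trilinear estimate that needs only Lipschitz coefficients. Condition (2) does not make the dispersion relation convex, so we use no curvature. Instead, an algebraic lemma shows that three interacting waves never have the same group velocity.

Several tools come from earlier work:

- frequency-dependent time intervals [2, 7];
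- interaction functionals as a route to bilinear estimates [16, 10, 18];
- normal forms [17] and energies built from time derivatives [5];
- the frequency-envelope construction of rough solutions [9];
- for Theorem 2, resonant sets in the style of [4] and the dyadic model of Katz and Pavlović [13].

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm, set $D=-i\nabla$, and sum over repeated spatial indices. Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be the matrix of multiplication by $i$. In terms of real derivatives of $F$, (1) reads
$$u_t=J\mathcal N(u),\qquad \mathcal N(u)=\tfrac12\big(F_{y_0}-\partial_jF_{y_j}\big).$$
The linearization $L$ of $\mathcal N$ at $u$ is the symmetric operator with form
$$
\ell(v,w)=\int A^{jk}\partial_kv\cdot\partial_jw+B^jv\cdot\partial_jw+B^jw\cdot\partial_jv+B^0v\cdot w,
$$
where $A^{jk}=\frac12F_{y_jy_k}$, $B^j=\frac12F_{y_jy_0}$ and $B^0=\frac12F_{y_0y_0}$ are real $2\times2$ matrices. The left side of (2) is the smallest eigenvalue of the symmetric matrix $A(\xi)=A^{jk}\xi_j\xi_k$.

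Frequencies $\lambda,\mu,\nu,h$ lie in $\{1,2,4,\dots\}$. We use smooth Littlewood–Paley operators $P_{\le\lambda}$ and $P_\lambda$, with $P_1=P_{\le1}$, and write $f_\lambda=P_\lambda f$. A function has *frequency $\lambda$* if its spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, or in $\{|\xi|\le2\}$ when $\lambda=1$. The operator $\tilde P_\lambda$ is a wider smooth cutoff that is the identity on such functions.

We freely use the Bernstein, Moser, Gagliardo–Nirenberg and Gårding inequalities, and the product rule $H^a\cdot H^b\subset H^b$ for $a>d/2$, $|b|\le a$. For $\psi\in C_c^\infty$, $1\le p\le\infty$ and $r>0$,
$$
\lambda\|[\psi(D/\lambda),G]f\|_{L^p}+\|[\psi(D/\lambda),G]\nabla f\|_{L^p}\lesssim\|\nabla G\|_{L^\infty}\|f\|_{L^p}, \tag{3}
$$
$$
\Big(\sum_\lambda\lambda^{2r}\|[P_\lambda,G]\nabla f\|^2\Big)^{1/2}\lesssim\|\nabla G\|_{L^\infty}\|f\|_{H^r}+\|G\|_{H^r}\|\nabla f\|_{L^\infty}. \tag{4}
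$$
Estimate (3) follows from the convolution kernel, with one integration by parts for the second term. In (4), the frequencies $\ll\lambda$ of $f$ contribute at most $\|\nabla f\|_{L^\infty}\sum_{\nu\sim\lambda}\|G_\nu\|$. By (3), the others contribute at most $\|\nabla G\|_{L^\infty}\sum_{\nu\gtrsim\lambda}\|f_\nu\|$.

## 3. The trilinear estimate

Let $T\le1$. A function $G$ on $[0,T]\times\mathbb T^d$ is *admissible* if
$$|G|\lesssim1,\qquad |G(t,x)-G(t',x')|\lesssim|t-t'|^{1/2}+|x-x'|.$$
In this section $A^{jk}$ are arbitrary admissible real matrices such that $A(\xi)$ is symmetric and $A(\xi)\ge c|\xi|^2$. Put
$$\mathcal P=\partial_t+JA^{jk}\partial_j\partial_k .$$
A *wave of frequency $\lambda$* is a $\mathbb C^2$-valued function $f\in C^1_tL^2$ of frequency $\lambda$. We measure it by
$$
[f](t)=\|f(t)\|+\lambda^{-1}\|\mathcal Pf(t)\|,\qquad [f]_2^2=\frac1T\int_0^T[f]^2dt,\qquad [f]_\infty=\sup_t\,[f].
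$$
By (3), $[\psi(D/\lambda)f]\lesssim[f]$. In particular $[\partial^\alpha f]\lesssim\lambda^{|\alpha|}[f]$.

Set $\gamma_1=-\frac12$ and $\gamma_d=\frac{d-1}2$ for $d\ge2$. In all cases $\gamma_d\ge\frac d2-1$.

**Proposition 3.** *Let $0<\theta\le\frac12$ and $\gamma=\gamma_d+\theta$. Let $G$ be admissible, and let $f_1,f_2,f_3$ be waves of frequencies $\lambda_1\ge\lambda_2\ge\lambda_3$. Writing $f_1f_2f_3$ for any product of one component of each, we have*
$$
\Big|\int_0^T\!\!\int Gf_1f_2f_3\Big|\lesssim T^\theta\,\frac{\lambda_2}{\lambda_1}\,\lambda_3^{\gamma}\,[f_1]_2[f_2]_2[f_3]_\infty .
$$

The dispersion relation is $\omega=\sqrt{\det A(\xi)}$, since $(JA(\xi))^2=-\omega^2$. It is even, $C^1$, and homogeneous of degree two in $\xi$.

**Lemma 4.** *There is $c_0>0$ such that, at each $(t,x)$, for all signs $\iota_j$ and all $\eta_j\in\mathbb R^d$,*
$$
|\eta_1+\eta_2+\eta_3|+\max_{k=1,2}|\iota_k\nabla_\xi\omega(\eta_k)-\iota_3\nabla_\xi\omega(\eta_3)|\ge c_0\sum_j|\eta_j| .
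$$

*Proof.* The coefficients $A^{jk}$ range in a compact set of elliptic families. By homogeneity and compactness, it suffices to show that the left side vanishes only when all $\eta_j=0$.

Suppose it vanishes. After replacing $\eta_j$ by $\iota_j\eta_j$, we have $\sum\iota_j\eta_j=0$ and $\nabla\omega(\eta_j)=b$ for a common vector $b$. Euler's identity gives $l_j:=b\cdot\eta_j=2\omega(\eta_j)$. If one $\eta_j$ vanishes, then $b=0$ and all of them vanish.

Otherwise all $l_j>0$. The signs are then not all equal, and after relabelling $\eta_3=\eta_1+\eta_2$. Put $z_j=\eta_j/l_j$. Then $b\cdot z_j=1$, and $z_3=z_1+\tau_3(z_2-z_1)$ with $\tau_3=l_2/l_3\in(0,1)$. Moreover
$$\omega(z_3)=\frac1{2l_3}<\frac1{2l_1}=\omega(z_1),$$
so $z_1\ne z_2$.

The function $p(\tau)=\det A(z_1+\tau(z_2-z_1))$ is therefore a quartic polynomial with positive leading coefficient. Since $\nabla\omega(z_j)=b/l_j$ is orthogonal to $z_2-z_1$, the three roots of $p'$ are $0,\tau_3,1$. Hence $p'>0$ on $(0,\tau_3)$, which gives $\omega(z_3)>\omega(z_1)$, a contradiction. ∎

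### Proof of Proposition 3

**Step 1: reductions.** Write $\lambda=\lambda_1$. The Hölder and Bernstein inequalities give the estimate with constant $T\lambda_3^{d/2}$. If $\lambda>16\lambda_2$, only frequencies $\gtrsim\lambda$ of $G$ contribute. This gains a factor $\lambda^{-1}$, which suffices.

So assume $\lambda\le16\lambda_2$. The constant $T\lambda_3^{d/2}$ also suffices if $T\le\lambda^{-1}$ or if $\lambda_3$ is bounded. We may thus take $\lambda_3$ large and divide $[0,T]$ into intervals $I$ with $\lambda^{-1}\le|I|\le2\lambda^{-1}$. By Cauchy–Schwarz, it is enough to prove
$$
\Big|\int_I\!\int Gf_1f_2f_3\Big|\lesssim\lambda^{-1}\lambda_3^{\gamma_d}\qquad\text{when}\quad\frac1{|I|}\int_I[f_j]\,dt\le1\ \text{ for }j=1,2,3. \tag{5}
$$

Extend $A$ and $G$ constantly in time beyond $[0,T]$ and mollify them in time at scale $\lambda^{-2}$. This changes them by $O(\lambda^{-1})$. It changes each $[f_j]$ by a bounded factor, and the integral by an acceptable error. So we may also assume $|\partial_tA|+|\partial_tG|\lesssim\lambda$.

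**Step 2: scalar equations.** Let $f=f_j$ and $\nu=\lambda_j$. Consider symbols $a(t,x,\xi)$ that are smooth and compactly supported in $\xi$, with all $\xi$-derivatives bounded and Lipschitz in $x$. Put
$$
\operatorname{Op}(a)f=a(t,x,D/\nu)f=\int_{\mathbb R^d}\nu^d\check a(t,x,\nu y)f(x-y)\,dy .
$$
The kernel decays rapidly in $\nu y$ and is Lipschitz in $x$. Hence $\operatorname{Op}(a)$ is bounded on $L^2$, and in operator norm
$$\operatorname{Op}(a)\operatorname{Op}(a')=\operatorname{Op}(aa')+O(\nu^{-1}),\qquad\operatorname{Op}(a)^*=\operatorname{Op}(a^*)+O(\nu^{-1}).$$

For $\iota=\pm1$, the matrices $\pi_\iota=\frac12(1-\iota iJA(\xi)/\omega)$ satisfy $\pi_++\pi_-=1$ and $\pi_\iota JA(\xi)=i\iota\omega\pi_\iota$. Fix a real $\beta\in C_c^\infty(\mathbb R^d\setminus0)$ equal to $1$ for $\frac18\le|\xi|\le8$. Given smooth cutoffs $\chi(x)$ and $\psi(\xi)$, with $\psi$ supported in $\frac14\le|\xi|\le4$, define
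$$\phi=\psi(D/\nu)\operatorname{Op}(\chi\beta\pi_\iota)f.$$
For any real scalar symbol $p$ equal to $\iota\omega$ on $\operatorname{supp}\chi\times\operatorname{supp}\psi$, we have
$$
\partial_t\phi=i\nu^2\operatorname{Op}(p)\phi+r,\qquad\|r\|\lesssim\lambda[f]. \tag{6}
$$
Indeed, up to errors of this size, both $\partial_t\phi$ and $i\nu^2\operatorname{Op}(p)\phi$ equal $i\iota\nu^2\operatorname{Op}(\psi\chi\omega\pi_\iota)f$. Each component of $\phi$ satisfies (6).

First take $\chi=1$ and $\psi=\Psi$, where $\Psi=1$ for $\frac12\le|\xi|\le2$. This gives $f=\phi^++\phi^-$. Since $p$ is real, (6) yields $|\frac d{dt}\|\phi^\pm\||\lesssim\lambda[f]$. Under the normalization in (5), we conclude that for every choice of cutoffs
$$
\sup_I\big(\|f\|+\|\phi\|\big)+\int_I\|r\|\,dt\lesssim1. \tag{7}
$$

**Step 3: localization when $d\ge2$.** Let $\delta>0$ be a small constant, fixed in Step 4. We may assume $|I|\le\delta^2$. In Steps 3 and 4 the implicit constants may depend on $\delta$, but the constants $C,C_\alpha,c_1$ do not.

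Choose finite partitions $1=\sum\chi^3$ and $\Psi=\sum\psi$ into cutoffs supported in balls of radius $\delta$. By (3), for each $\chi$,
$$\chi f_j=\sum_{\psi,\iota}\phi+O_{L^p}(\lambda_j^{-1}\|f_j\|_{L^p}).$$
The errors contribute $O(|I|\lambda_3^{d/2-1})$ to (5). It therefore suffices to bound $\int_I\int G\phi_1\phi_2\phi_3$. Here the $\phi_j$ are scalar components, built from a common cutoff $\chi$ centred at $x_0$, cutoffs $\psi_j$ centred at points $\xi_j$ with $\frac14\le|\xi_j|\le4$, and signs $\iota_j$.

If $|\sum\lambda_j\xi_j|\ge4\delta\lambda$, only frequencies $\gtrsim\lambda$ of $G$ contribute, and (5) follows as in Step 1. Otherwise fix $t_0\in I$ and put
$$b_j=\iota_j\lambda_j\nabla_\xi\omega(t_0,x_0,\xi_j).$$
For small $\delta$, Lemma 4 gives $k\in\{1,2\}$ and a coordinate, which we label as the first, such that
$$|b_k^1-b_3^1|\ge c_1\lambda. \tag{8}$$

Let $\tilde\chi$ and $\tilde\psi_j$ be standard cutoffs equal to $1$ on the balls of radius $\delta$ and supported in their doubles. Put
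$$
q_j=\iota_j\tilde\chi\tilde\psi_j\big[\omega(t,x,\xi)-\omega(t,x,\xi_j)-\nabla_\xi\omega(t_0,x_0,\xi_j)\cdot(\xi-\xi_j)\big].
$$
For $t\in I$ we have $|\partial_\xi^\alpha q_j|\le C_\alpha\delta^{2-|\alpha|}$. Apply (6) with
$$p=\iota_j\tilde\psi_j\big[\omega(t,x,\xi_j)+\nabla_\xi\omega(t_0,x_0,\xi_j)\cdot(\xi-\xi_j)\big]+q_j.$$
Since $\tilde\psi_j(D/\lambda_j)\phi_j=\phi_j$, we obtain
$$
\partial_t\phi_j=b_j\cdot\nabla\phi_j+iV_j\phi_j+iQ_j\phi_j+r_j. \tag{9}
$$
Here $V_j(t,x)$ is real, $r_j$ satisfies (7), and $Q_j=\frac12\lambda_j^2(\operatorname{Op}(q_j)+\operatorname{Op}(q_j)^*)$ is self-adjoint. Moreover $Q_j\phi=\int Q_j(t,x,y)\phi(x-y)\,dy$, where
$$
|Q_j(t,x,y)|\le\mathcal K_j(y):=C\delta^2\lambda_j^2(\delta\lambda_j)^d\langle\delta\lambda_jy\rangle^{-d-2},\qquad\int|y|\mathcal K_j\,dy\le C\delta\lambda. \tag{10}
$$

**Step 4: the interaction functional.** Write $x=(x_1,x')$ and $\rho_j(t,x_1)=\int|\phi_j|^2dx'$. Define
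$$
\mathcal B(a)=\int_I\!\int_{\mathbb T}\rho_k(t,z)\rho_3(t,z-a)\,dz\,dt,\qquad\mathcal B^*=\sup_a\mathcal B(a)<\infty .
$$
Let $S$ be the bounded periodic sawtooth function whose derivative is the Dirac mass at $0$ minus $\frac1{2\pi}$. Set
$$\mathcal I_a(t)=\iint S(z-z'-a)\rho_k(t,z)\rho_3(t,z')\,dz\,dz'.$$
By (7), $|\mathcal I_a|\lesssim1$. For a real weight $\Phi(t,x_1)$, equation (9) gives
$$
\int\Phi\,\partial_t|\phi_j|^2=-b_j^1\int\partial_1\Phi\,|\phi_j|^2+\langle i[\Phi,Q_j]\phi_j,\phi_j\rangle+2\operatorname{Re}\langle\Phi r_j,\phi_j\rangle. \tag{11}
$$
The derivative of $\mathcal I_a$ is the sum of two such expressions, for $j=k$ and $j=3$. Their weights are bounded and satisfy
$$\partial_1\Phi_k=\rho_3(\cdot-a)-\tfrac1{2\pi}\|\phi_3\|^2,\qquad\partial_1\Phi_3=-\rho_k(\cdot+a)+\tfrac1{2\pi}\|\phi_k\|^2.$$

Integrate over $I$. Since $\lambda|I|\lesssim1$, the first terms in (11) add up to $(b_3^1-b_k^1)\mathcal B(a)+O(1)$. The last terms are $O(1)$ by (7). At each time, the commutator term is at most
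$$
\int_{\mathbb R^d}|y|\mathcal K_j(y)\int_0^1\!\!\int|\partial_1\Phi_j(x_1-\tau y_1)|\,\frac{|\phi_j(x)|^2+|\phi_j(x-y)|^2}2\,dx\,d\tau\,dy .
$$
By (10), its integral over $I$ is at most $C\delta\lambda\mathcal B^*+O(1)$. Using (8), we get
$$c_1\lambda\mathcal B(a)\le C\delta\lambda\mathcal B^*+O(1).$$
Fix $\delta$ so that $C\delta\le c_1/2$, and take the supremum over $a$. This gives $\mathcal B^*\lesssim\lambda^{-1}$.

Bernstein's inequality in $x'$ now yields
$$\|\phi_k\phi_3\|_{L^2(I\times\mathbb T^d)}^2\lesssim\lambda_3^{d-1}\mathcal B(0)\lesssim\lambda_3^{d-1}\lambda^{-1}.$$
The remaining factor has $L^2(I\times\mathbb T^d)$ norm $O(\lambda^{-1/2})$. This proves (5) for $d\ge2$.

**Step 5: the case $d=1$.** Now $\omega=\omega_0(t,x)\xi^2$ with $\omega_0\ge c$. Splitting $f_j=\phi_j^++\phi_j^-$, we may consider scalar functions that satisfy (7) and
$$\partial_t\phi_j=i\iota_j\omega_0D^2\phi_j+r_j.$$

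Write $\Omega=\sum\iota_j\xi_j^2$ as $\Omega_0+(\xi_1+\xi_2+\xi_3)\,l$, as follows. If the three signs agree, take $\Omega_0=\Omega$ and $l=0$. If $\iota_a=\iota_b=-\iota_e$ with $\{a,b,e\}=\{1,2,3\}$, take
$$\Omega_0=-2\iota_a\xi_a\xi_b,\qquad l=\iota_a(\xi_a+\xi_b-\xi_e).$$
In both cases $\mathfrak m=\Omega_0^{-1}\prod\beta(\xi_j/\lambda_j)$ satisfies $|\partial^\alpha\mathfrak m|\lesssim(\lambda\lambda_3)^{-1}\prod\lambda_j^{-\alpha_j}$. Hence
$$|\check{\mathfrak m}(y)|\lesssim(\lambda\lambda_3)^{-1}\prod\lambda_j\langle\lambda_jy_j\rangle^{-3}.$$
The symbol $l\mathfrak m$ obeys the same bounds multiplied by $\lambda$.

Let $\mathcal M[\mathfrak m]=\int\check{\mathfrak m}(y)\prod\phi_j(x-y_j)\,dy$. The symbol localizes the third input to frequencies $\lesssim\lambda_3$. By Bernstein's inequality, this trilinear operator therefore maps $(L^2)^3$ to $L^1$ with norm $O(\lambda^{-1}\lambda_3^{-1/2})$. Likewise $\|\mathcal M[l\mathfrak m]\|_{L^1}\lesssim\lambda_3^{-1/2}$.

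Differentiate in time and use (7) and $|\omega_0(t,x-y_j)-\omega_0(t,x)|\lesssim|y_j|$. This gives
$$
\partial_t\mathcal M[\mathfrak m]=i\omega_0\,\mathcal M[\Omega\mathfrak m]+O_{L^1(I\times\mathbb T)}(\lambda^{-1}\lambda_3^{-1/2}),\qquad
\mathcal M[\Omega\mathfrak m]=\phi_1\phi_2\phi_3+D\mathcal M[l\mathfrak m].
$$
Multiply the first identity by $G/\omega_0$ and integrate by parts in $t$ and $x$. Since $|\partial_t(G/\omega_0)|\lesssim\lambda$, $|\partial_xG|\lesssim1$ and $|I|\sim\lambda^{-1}$, we obtain (5). ∎

## 4. High Sobolev norms

In Sections 4 and 5 we fix $s>s_*$. If $F$ is quadratic in the gradient, put $\kappa=0$ and $U=u$. Otherwise put $\kappa=1$ and $U=(u,\nabla u)$. Let $\sigma=s-\kappa$, and choose $\theta$ so small that
$$\sigma>\gamma+2.$$
Note also that $s>2$ and $\sigma>d/2+1$.

We consider solutions $u\in C([0,T];H^s)$ with $T\le1$ and $\|u\|_{L^\infty H^s}\le K$. Constants may depend on $K$ and on the ellipticity constant. Since $U_t$ is bounded in $H^{\sigma-2}$, interpolation gives $U\in C_t^{1/2}H^{\sigma-1}$. Thus every smooth function of $(x,U)$, and in particular $A^{jk}$, is admissible.

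Each $\mathbb R^2$-block of $U$ satisfies an equation
$$U_t+J\partial_j(A^{jk}\partial_kU)=\mathcal R(x,U,\nabla U),$$
where $\mathcal R$ is smooth and is a polynomial of degree at most two in $\nabla U$. Write
$$P_\lambda\partial_j(A^{jk}\partial_kU)=\tilde P_\lambda\partial_j\big(A^{jk}\partial_kU_\lambda+[P_\lambda,A^{jk}]\partial_kU\big).$$
Then (3), (4) and Moser's inequality give, at each time,
$$
\sum_\lambda\lambda^{2r}[U_\lambda]^2\lesssim1+\|U\|_{H^r}^2\qquad(r>1). \tag{12}
$$
This bound does not use ellipticity.

A *monomial* is an expression $G(x,U)\prod_{j=1}^q\partial^{\alpha_j}U$, with $G$ smooth and all $|\alpha_j|\ge1$, where components of $U$ are understood. Its *weight* is $\sum|\alpha_j|$ and its *order* is $\max|\alpha_j|$. We use these words for finite sums of monomials as well. A space derivative raises the weight by at most one. By the equation, a time derivative raises it by at most two.

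**Proposition 5.** *If $u$ is smooth and $c$-elliptic on $[0,T]$, and $N=2n+1\ge5$, then*
$$\|u\|_{L^\infty H^N}\lesssim_{K,c,N}1+\|u(0)\|_{H^N}.$$

*Proof.* Put $m=N-\kappa$, $w=\partial_t^nu$ and $E=\ell(w,w)$. We use
$$
\|\nabla^aU\|_{L^p}\lesssim\|U\|_{W^{1,\infty}}^{1-2/p}\|U\|_{H^m}^{2/p},\qquad\frac2p=\frac{a-1}{m-1},\quad1\le a\le m. \tag{13}
$$

*Coercivity.* The function $w$ has weight at most $m-1$. The principal part of $\partial_jw$ is the operator with symbol $i\xi_j(JA(\xi))^n$ applied to $u$. The remaining monomials have weight at most $m$ and order at most $m-1$. By (13), these monomials and $w$ itself have $L^2$ norm $\lesssim1+\|U\|_{H^{m-1}}$.

The principal part of $E$ is therefore a quadratic form in $\nabla^Nu$ with symbol $\omega^{2n}A(\xi)\gtrsim|\xi|^{2N}$. Gårding's inequality and interpolation give
$$
C^{-1}\|u\|_{H^N}^2-C\le E\le C(1+\|u\|_{H^N}^2). \tag{14}
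$$

*The energy identity.* We have $w_t=JLw+JR_n$, where
$$R_n=\sum_{j=1}^{n-1}\binom{n-1}j(\partial_t^jL)\,\partial_t^{n-j}u.$$
Since $\langle Lw,JLw\rangle=0$,
$$
\dot E=\dot\ell(w,w)+2\ell(w,JR_n), \tag{15}
$$
where $\dot\ell$ is obtained by differentiating the coefficients of $\ell$ in time.

The coefficient of $\partial^\alpha$ in $L$ has weight at most $\min(2-|\alpha|,2-\kappa)$. Each term of $R_n$ is thus a product of two expressions of weight at most $m-1$ each, with total weight at most $m+1$. Also $A^{jk}$, $B^j$ and $B^0$ have weights at most $0$, $1$ and $2$. It follows that the integrand in (15) has weight at most $2m+2$ and order at most $m$.

*The estimate.* By (13), a monomial with $\sum(|\alpha_j|-1)\le2(m-1)$ has integral $O(1+\|U\|_{H^m}^2)$. The only other monomials have exactly three factors and weight $2m+2$.

Decompose these three factors dyadically, and order the frequencies as $\lambda_1\ge\lambda_2\ge\lambda_3$. Since each $|\alpha_j|\le m$, we have $\prod\lambda_j^{|\alpha_j|}\le\lambda_1^m\lambda_2^m\lambda_3^2$. By Proposition 3, the space-time integral is bounded by a constant times
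$$
T^\theta\sum_{\lambda_1\ge\lambda_2\ge\lambda_3}\frac{\lambda_2}{\lambda_1}\;\lambda_1^m[U_{\lambda_1}]_2\;\lambda_2^m[U_{\lambda_2}]_2\;\lambda_3^{2+\gamma}[U_{\lambda_3}]_\infty\lesssim T^\theta\big(1+\|U\|_{L^\infty H^m}^2\big).
$$
Here we used (12) with $r=\sigma>2+\gamma$ for the last factor, and (12) with $r=m$ and Schur's test for the first two.

Together with (14), this proves the claim for $T\le T_0(K,c,N)$. Iteration gives it for all $T\le1$. ∎

## 5. Differences of solutions

**Proposition 6.** *Let $u,\tilde u\in C([0,T];H^s)$ be solutions bounded by $K$, and let $u$ be $c$-elliptic. Then*
$$\|\tilde u-u\|_{L^\infty L^2}\lesssim_{K,c}\|\tilde u(0)-u(0)\|.$$

*Proof.* Put $v=\tilde u-u$ and $\varepsilon=\|v\|_{L^\infty L^2}$. By iteration we may take $T$ small. Since $\|v_t\|\lesssim1$, either $\varepsilon\le2\|v(0)\|$ and we are done, or $0<\varepsilon\lesssim T$. So assume that $\varepsilon$ is small. After shortening the interval, we may also assume $\|v(T)\|=\varepsilon$.

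Choose a dyadic $h$ with $h^{-s}\sim\varepsilon$, and write $\lambda_+=\max(1,\lambda/h)$. All constants below are independent of $h$. Interpolation gives
$$\|v\|_{H^1}\lesssim\varepsilon h,\qquad\|\tilde U-U\|_{L^\infty}\lesssim\|v\|_{H^{s-1}}\lesssim h^{-1}.$$

We have $v_t=J\bar Lv$, where a bar denotes the average of the coefficients along $u+\tau v$, $0\le\tau\le1$. Put $A^\flat=P_{\le h}\bar A$. It is admissible, and it lies within $O(h^{-1})$ of $\bar A$, $A(x,U)$ and $A(x,\tilde U)$. In particular it is elliptic. In this proof, $\mathcal P$ and $[\,\cdot\,]$ are defined using $A^\flat$.

**Step 1: the waves.** Let $Z=(U,\tilde U)$. Apply (12) to each solution and change the coefficients to $A^\flat$. This gives
$$[Z_\lambda]_\infty\lesssim\lambda^{-\sigma}\lambda_+. \tag{16}$$
We also have
$$[v_\lambda]_\infty\lesssim\varepsilon\lambda_+^{1-s}. \tag{17}$$
For $\lambda>h$, this follows from (16), which bounds $[u_\lambda]_\infty+[\tilde u_\lambda]_\infty$ by a multiple of $\lambda^{-s}\lambda_+$.

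For $\lambda\le h$, we use the equation for $v$. The coefficients $\bar B^j,\bar B^0\in H^{s-1}$ are multipliers on $L^2$ and on $H^{-1}$. So (3) gives
$$P_\lambda\bar Lv=-\bar A^{jk}\partial_j\partial_kv_\lambda+O_{L^2}(\lambda\varepsilon).$$
Replacing $\bar A$ by $A^\flat$ costs $O(\lambda^2h^{-1}\varepsilon)$, and (17) follows.

**Step 2: the coefficients.** We say that $a(t,x)$ belongs to $\mathcal W^\rho$ if for each $\nu$ one can write
$$P_\nu a=\sum G\cdot f+e,\qquad[f]_\infty+\nu\|e\|_{L^\infty L^2}\lesssim\nu^{-\rho}\nu_+ .$$
The sum has boundedly many terms, the $G$ are uniformly admissible, and the $f$ are waves of frequency $\nu$.

Applying $\tilde P_\nu$ shows that $e=\tilde P_\nu e+\sum[\tilde P_\nu,G]f$. Hence $\|e\|_{L^\infty_{t,x}}\lesssim\nu^{d/2-\rho-1}\nu_+$. Let $g,g'$ be waves of frequencies $\lambda,\lambda'$, and let $\mu=\min(\nu,\lambda,\lambda')$. Use Proposition 3 for the terms $G\cdot f$, and the Hölder and Bernstein inequalities for $e$. We obtain
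$$
\Big|\int_0^T\!\!\int(P_\nu a)\,g\,g'\Big|\lesssim T^\theta\nu^{-\rho}\nu_+\,\mu^\gamma\,[g]_\infty[g']_\infty. \tag{18}
$$
If $\mu=\nu$, the last two factors may be replaced by $[g]_2[g']_2$.

These classes have the following properties.

- $L^\infty H^{\rho+1}\subset\mathcal W^\rho$.
- If $a\in\mathcal W^\rho$, then $\nabla a\in\mathcal W^{\rho-1}$. The converse holds for bounded $a$. Both follow because, by (3), multipliers $\psi(D/\nu)$ preserve the decomposition.
- $G(x,Z)\partial_jZ\in\mathcal W^{\sigma-1}$ for smooth $G$, by (4) and (16).

Consequently, a monomial in $Z$ of weight at most $q\le3$ lies in $\mathcal W^{\sigma-q}$. The case $q=1$ is immediate, and $q=0$ follows by taking the gradient. For $q=2,3$, the product rule shows that all such monomials lie in $L^\infty H^{\sigma-q+1}$, except those of the form $G\partial^qZ$. These differ from $\partial(G\partial^{q-1}Z)$ by an element of that space, so induction applies. In particular,
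$$
\bar A\in\mathcal W^\sigma,\qquad\bar B^j\in\mathcal W^{s-1},\qquad\partial_t\bar A\in\mathcal W^{\sigma-2},\qquad\partial_t\bar B^j\in\mathcal W^{\sigma-3}\qquad(1\le j\le d). \tag{19}
$$
The chain rule used here is justified by mollification and the product rule, since $\sigma>d/2+1\ge3/2$.

**Step 3: an auxiliary flow.** Let $\ell_\nu$ be the form with coefficients $P_{\le\nu}\bar A^{jk}$ and $P_{\le\nu}\bar B^j$, and with no $B^0$ term. Define the symmetric form
$$
\ell^\flat(g,g')=\sum_{\lambda,\lambda'}\ell_{\min(\lambda,\lambda',h)}(g_\lambda,g'_{\lambda'})+M\langle g,g'\rangle,
$$
and let $L^\flat$ be its operator. Only terms with $\lambda\sim\lambda'$ contribute.

The form $\ell^\flat-\ell_h-M\langle\cdot,\cdot\rangle$ involves only coefficient frequencies $\nu$ with $\min(\lambda,\lambda')<\nu\le h$. These satisfy $\nu\sim\max(\lambda,\lambda')$, so the form has finite rank. For some $\eta>0$ we have $\nu\|P_\nu\bar A\|_{L^\infty}+\|P_\nu\bar B^j\|_{L^\infty}\lesssim\nu^{-\eta}$. Hence its value at $(g,g)$ is $O(\|g\|_{H^1}\|g\|)$. By Gårding's inequality, we can fix $M\lesssim1$ such that $\ell^\flat(g,g)\sim\|g\|_{H^1}^2$.

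By Lax–Milgram and elliptic regularity, $L^\flat(t):H^3\to H^1$ is an isomorphism. So $JL^\flat(t)$, with the fixed domain $H^3$, is skew-adjoint on $H^1$ for the scalar product $\ell^\flat(t)$. Both the operator and the scalar product are $C^1$ in $t$. Under these conditions, Kato's theorem ([12]; [15, Ch. 5, Thm. 4.8]) gives a two-sided propagator $\mathcal S(t,t')$ on $H^1$ for
$$w_t=JL^\flat w,$$
and solutions with $H^3$ data lie in $C_tH^3\cap C^1_tH^1$. We now bound $\mathcal S$ uniformly in $h$.

Only frequencies comparable to $\lambda$ enter $P_\lambda L^\flat w$. At these frequencies the principal coefficients differ from $A^\flat$ by $O(\lambda^{-1})$. Thus (3) gives
$$[w_\lambda]\lesssim\sum_{\lambda'\sim\lambda}\|w_{\lambda'}\|. \tag{20}$$
For $H^3$ data we have $\frac d{dt}\ell^\flat(w,w)=\dot\ell^\flat(w,w)$. By (18)–(20), the integral of this quantity over any subinterval is bounded by a constant times
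$$
T^\theta\sum_{\lambda\sim\lambda'}\ \sum_{\nu\le\min(\lambda,\lambda',h)}\nu^{2+\gamma-\sigma}\lambda^2[w_\lambda]_2[w_{\lambda'}]_2\lesssim T^\theta\|w\|_{L^\infty H^1}^2 .
$$
For small $T$, it follows that $\mathcal S(t,t')$ is uniformly bounded on $H^1$.

Since $L^\flat$ is symmetric, the flow preserves the pairing $\langle Jg,g'\rangle$. By duality, $\mathcal S$ is uniformly bounded on $H^{-1}$. By interpolation, it is uniformly bounded on $L^2$.

**Step 4: duality.** Let $w(t)=\mathcal S(t,T)Jv(T)/\varepsilon$. Then $\|w\|\lesssim1$ and $\|w\|_{H^1}\lesssim h$, so (20) gives $[w_\lambda]_\infty\lesssim\lambda_+^{-1}$. Differentiating $\langle Jv,w\rangle$ in time, we find
$$
\varepsilon=\langle Jv(0),w(0)\rangle+\int_0^T(\ell^\flat-\bar\ell)(v,w)\,dt .
$$
The terms containing $M$ and $\bar B^0$ contribute $O(T\varepsilon)$. Every other term contains $v_\lambda$, $w_{\lambda'}$ and a coefficient of frequency $\nu>\min(\lambda,\lambda',h)$. By (17)–(19), such a term is $O(T^\theta\varepsilon X)$, where
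$$
X=\big(\nu^{-\sigma}\lambda\lambda'+\nu^{1-s}(\lambda+\lambda')\big)\,\mu^\gamma\,\nu_+\,\lambda_+^{1-s}\,(\lambda'_+)^{-1}.
$$
There are two cases.

- If $\nu>\min(\lambda,\lambda')$, then $\nu\sim\max(\lambda,\lambda')$, and
$$X\lesssim\nu^{1-\sigma}\mu^{1+\gamma}+\nu^{2-s}\mu^\gamma\lesssim\nu^{2+\gamma-\sigma}+\nu^{2-s}.$$
- If $h<\nu\le\min(\lambda,\lambda')$, then $\lambda\sim\lambda'$, and
$$X\lesssim\nu^{\gamma-\sigma}\lambda^2\,\frac\nu h\Big(\frac h\lambda\Big)^s\le\nu^{2+\gamma-\sigma}\Big(\frac h\lambda\Big)^{s-2}.$$

Both bounds are summable, because $\sigma>2+\gamma$ and $s>2$. Hence $\varepsilon\lesssim\|v(0)\|+T^\theta\varepsilon$, which proves the claim for small $T$. ∎

## 6. Proof of Theorem 1

Put $N_0=2d+9$.

**Lemma 7.** *A smooth $c$-elliptic datum $u_0$ has a smooth $c/2$-elliptic solution on a time interval that depends only on $F$, $c$ and an upper bound for $\|u_0\|_{H^{N_0}}$.*

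*Proof.* Let $\Pi$ be the orthogonal projection onto the frequencies in a large ball. Solve the ordinary differential equation $u_t=J\Pi\mathcal N(u)$ with $u(0)=\Pi u_0$. Fix $N=2n+1\ge N_0$. Suppose that $u$ is $c/2$-elliptic and $\|u\|_{H^{N-2}}\le K$ on $[0,T]$, with $T\le1$. The constants below are independent of $\Pi$.

Assign to $\partial^\alpha\partial_t^ju$ the degree $|\alpha|+2j$. If $|\alpha|+2j=q\le N$, the chain rule writes $\partial^\alpha\partial_t^j\mathcal N(u)$ as a sum of products of a bounded function and factors of degree at most $q+2$. In each product, at most one factor has degree above $N/2+2$. Induction on $j$ gives
$$\|\partial^\alpha\partial_t^ju\|\lesssim1+\|u\|_{H^q}\qquad(|\alpha|+2j\le q\le N).$$
Indeed, the factors of degree at most $N/2+2$ are bounded in $L^\infty$, by Sobolev embedding and the induction hypothesis with $q=N-2$.

For $|\alpha|+2j=N-2$, isolating the term of top degree gives
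$$\partial^\alpha\partial_t^{j+1}u=-J\Pi A^{ab}\partial_a\partial_b\partial^\alpha\partial_t^ju+O_{L^2}(1+\|u\|_{H^{N-1}}).$$
Pair this with $J\Delta\partial^\alpha\partial_t^ju$ and use Gårding's inequality. We get
$$\|\partial_t^ju\|_{H^{N-2j}}\lesssim\|\partial_t^{j+1}u\|_{H^{N-2j-2}}+1+\|u\|_{H^{N-1}}.$$
Iterating in $j$ and interpolating, we see that $E=\ell(\partial_t^nu,\partial_t^nu)$ satisfies (14).

Since $\langle Lw,J\Pi Lw\rangle=0$, identity (15) holds with $\Pi R_n$ in place of $R_n$. Each product in $R_n$ has at least two factors carrying time derivatives. So all factors in $\nabla R_n$ have degree at most $N$, and $\|R_n\|_{H^1}\lesssim1+\|u\|_{H^N}$. Gronwall's inequality gives
$$\|u\|_{L^\infty H^N}\lesssim_{K,c,N}1+\|u_0\|_{H^N}.$$

For $N=N_0$ and $K=\|u_0\|_{H^{N_0}}+1$, this bounds $u_t$ in $H^{N_0-2}$. The assumed bounds therefore persist for a time of the stated kind. Induction on $N$ bounds all Sobolev norms on the same interval. The Arzelà–Ascoli theorem gives a smooth solution. ∎

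*Proof of Theorem 1.* Fix $s_1\in(s_*,s_0)$. We apply Propositions 5 and 6 with $s_1$ in place of $s$. For $\lambda\ge\lambda_0(R,c)$, the datum $P_{\le\lambda}u_0$ is $3c/4$-elliptic. Let $u^\lambda$ be its smooth solution.

Fix $\Lambda$. Suppose that on $[0,T]$, with $T\le1$, all $u^\lambda$ with $\lambda_0\le\lambda\le\Lambda$ exist, are $c/2$-elliptic, and are bounded by $R+1$ in $H^{s_1}$. For $r\in\{s_0,s\}$, define
$$
c_\lambda=\lambda^{-1}+\sum_{\nu\le2\lambda}\frac\nu\lambda\|P_\nu u_0\|_{H^r},\qquad\text{so that}\quad\sum_\lambda c_\lambda^2\lesssim1+\|u_0\|_{H^r}^2 .
$$
Take an odd $N\ge\max(r+1,5)$. The two propositions give, uniformly in time,
$$\|u^{2\lambda}-u^\lambda\|\lesssim\lambda^{-r}c_\lambda,\qquad\|u^\lambda\|_{H^N}+\|u^{2\lambda}\|_{H^N}\lesssim\lambda^{N-r}c_\lambda .$$
Hence $\|P_\nu(u^{2\lambda}-u^\lambda)\|_{H^r}\lesssim\min(\nu/\lambda,\lambda/\nu)\,c_\lambda$. Schur's test gives
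$$
\|u^{\lambda'}-u^\lambda\|_{L^\infty H^r}^2\lesssim\sum_{\nu\ge\lambda}c_\nu^2\qquad(\lambda_0\le\lambda\le\lambda'\le\Lambda). \tag{21}
$$

*Uniform time.* With $r=s_0$, we obtain $\|u^\lambda\|_{L^\infty H^{s_0}}\le C(R,c)$. Since also $\|\partial_tu^\lambda\|\lesssim1$, interpolation gives
$$\|u^\lambda(t)-u^\lambda(0)\|_{H^{s_1}}\le C(R,c)\,t^{1-s_1/s_0}.$$
For small $T=T(F,s_0,R,c)$, this strictly improves both the assumed norm bound and the assumed ellipticity. Proposition 5 and Lemma 7 continue the solutions as long as those assumptions hold. As $\Lambda$ is arbitrary, all $u^\lambda$ exist on $[0,T]$ and satisfy (21).

*Existence and uniqueness.* By (21) with $r=s$, the sequence $u^\lambda$ converges in $C([0,T];H^s)$. The map $\mathcal N:H^s\to H^{s-2}$ is continuous, so the limit solves (1) and lies in $C^1([0,T];H^{s-2})$. It is $c/2$-elliptic. Proposition 6 gives uniqueness and the $L^2$ Lipschitz bound.

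*Continuity.* For fixed $\lambda$, the map $u_0\mapsto u^\lambda$ is continuous into $C([0,T];H^s)$, by interpolation between Propositions 5 and 6. As $\lambda\to\infty$, the right side of (21) tends to zero uniformly on $H^s$-compact sets of data. So $u_0\mapsto u$ is continuous. ∎

## 7. Proof of Theorem 2

Let $\mathcal D=\partial_1+i\partial_2$ and
$$F=|\nabla u|^2-\operatorname{Re}\big((\mathcal Du)^2\,\mathcal D\bar u\big)+M|\nabla u|^4 .$$
The Hessian of $F$ in $\nabla u$ is at least $2-C|\nabla u|+4M|\nabla u|^2$. So (2) holds everywhere when $M$ is large. By considering solutions that depend only on $(x_1,x_2)$, we may take $d=2$.

Identify $\mathbb Z^2$ with $\mathbb Z[i]$. For $u=\sum a_\zeta e^{i\zeta\cdot x}$, equation (1) becomes
$$
\dot a_\zeta=i|\zeta|^2a_\zeta+\frac12\sum_{\xi+\eta=\zeta}\xi\eta\zeta\,a_\xi a_\eta-\sum_\eta\overline{\zeta\eta(\zeta+\eta)}\;\bar a_\eta a_{\zeta+\eta}+\text{cubic terms}. \tag{22}
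$$
The *resonant system* keeps only the quadratic terms with $\xi\perp\eta$ in the first sum and $\zeta\perp\eta$ in the second.

**Step 1: a resonant tree.** Consider the binary tree of words $w$ in the letters $\pm$, of length at most $n$. Given $e_w\in S^1$ for $|w|<n$, define
$$\zeta_\emptyset=1,\qquad\zeta_{w\pm}=\zeta_w\,\frac{1\pm e_w}2 .$$
Then $\zeta_{w+}\perp\zeta_{w-}$ and $\zeta_{w+}+\zeta_{w-}=\zeta_w$. We claim that the following hold for an open dense set of parameters $(e_w)$.

1. If $\zeta_w\perp\zeta_{w'}$, then $w$ and $w'$ are distinct siblings.
2. If $w\ne w'$ and $\zeta_{w'}\perp\zeta_w-\zeta_{w'}$, then $w'$ is a child of $w$.

Each forbidden relation is a real-analytic equation on a connected torus. It suffices to show that none holds identically.

For (1), the case $w=w'$ is clear. Near $e_w\equiv i$, the argument of $\zeta_w$ is a constant plus half the sum of $\arg e_{w''}$ over the strict ancestors $w''$ of $w$. Distinct vertices that are not siblings have different sets of strict ancestors. So the angle between their frequencies is not constant.

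For (2), suppose first that $w$ is not an ancestor of $w'$. Parameters in $\{\pm1\}$ can then be chosen so that $\zeta_{w'}=1$ and $\zeta_w=0$. If $w$ is an ancestor at distance at least two, we can arrange $\zeta_w=1$ and $\zeta_{w'}=((1+i)/2)^2=i/2$. In both cases the relation fails. This proves the claim.

Points of $\mathbb Q(i)$ are dense in $S^1$. So we can choose good parameters in $\mathbb Q(i)$, arbitrarily close to $e_w\equiv i$. By (1) and (2), the $\zeta_w$ are nonzero and distinct. Multiplying them by a common denominator places them in $\mathbb Z[i]$. This only rescales time in the resonant system and does not affect ratios of $\dot H^s$ norms.

**Step 2: the cascade.** By (1) and (2), sequences supported on the tree are invariant under the resonant system. Put $g_w=\zeta_{w+}\zeta_{w-}\zeta_w$. Starting from the leaves, choose unimodular numbers $z_w$ with $g_wz_{w+}z_{w-}=|g_w|z_w$. For amplitudes $z_wr_w$ with $r_w$ real, the resonant system is
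$$
\dot r_w=|g_w|\,r_{w+}r_{w-}-|g_{w^\uparrow}|\,r_{w^*}r_{w^\uparrow}.
$$
Here $w^\uparrow$ is the parent, $w^*$ is the sibling, and terms involving missing vertices are omitted.

This system on the abstract tree also makes sense at $e_w\equiv i$. There $|\zeta_w|=2^{-|w|/2}$, and $|g_w|=g_l>0$ depends only on $l=|w|$. Solutions depending only on $l$ satisfy the dyadic model
$$\dot r_l=g_lr_{l+1}^2-g_{l-1}r_lr_{l-1}\quad(0\le l\le n),\qquad r_{-1}=r_{n+1}=0,$$
which conserves $\sum r_l^2$.

Start from $r_n=1$ and $r_l=0$ for $l<n$. All derivatives of the solution are bounded, so whenever $r_l$ converges as $\tau\to\infty$, we have $\dot r_l\to0$. Since $r_0$ is nondecreasing, it converges. The equations then give successively $r_1\to0,\dots,r_n\to0$. Hence $r_0\to1$, and
$$\sum_w|\zeta_w|^{2s}r_w^2=\sum_l2^{l(1-s)}r_l^2$$
goes from $2^{-n(s-1)}$ to the limit $1$.

Fix any $\Gamma>1$. Take $n$ large, then a large time, and then good parameters close to $i$. By continuous dependence and the symmetry $b\mapsto\alpha b(\alpha\tau)$, we obtain a solution $b$ of the resonant system on some interval $[0,\tau_0]$. It is finitely supported in $\mathbb Z^2\setminus0$ and satisfies
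$$
\|b(0)\|_{\dot H^s}=\Gamma^{-1},\qquad\|b(\tau_0)\|_{\dot H^s}\ge\Gamma. \tag{23}
$$

**Step 3: approximation.** Constants may now depend on $b$ and $\tau_0$, but not on the small parameter $\epsilon$. Put
$$u^{(1)}=\sum_\zeta b_\zeta(\epsilon t)\,e^{i(\zeta\cdot x+|\zeta|^2t)}.$$
Insert $\epsilon u^{(1)}$ into (22). The resonant terms cancel. The remaining quadratic terms form a finite sum of expressions $\epsilon^2q(\epsilon t)e^{i(\xi\cdot x+kt)}$, with $\xi\neq0$ and $k\ne|\xi|^2$. Let $u^{(2)}$ be the sum of the corresponding functions
$$\frac{q(\epsilon t)\,e^{i(\xi\cdot x+kt)}}{i(k-|\xi|^2)} .$$
Then $u^{\rm app}=\epsilon u^{(1)}+\epsilon^2u^{(2)}$ solves (1) on $[0,\tau_0/\epsilon]$ up to an error that is $O(\epsilon^3)$ in every Sobolev norm.

Let $u$ be the smooth solution with $u(0)=u^{\rm app}(0)$, and put $v=u-u^{\rm app}$. Both have mean zero. Assume that $\|\nabla v\|_{W^{2,\infty}}\le\epsilon$ on $[0,t_*]\subset[0,\tau_0/\epsilon]$.

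Use the energy $E$ of Section 4 with $N=N_0$, $m=N-1$ and $U=\nabla u$. Since $F$ depends only on $\nabla u$, every monomial in $\dot E$ has weight exactly $2m+2$ and order at most $m$. It therefore has at least three factors, and $\sum\max(|\alpha_j|-2,0)\le2(m-2)$. The Gagliardo–Nirenberg inequality between $W^{2,\infty}$ and $H^m$ gives
$$|\dot E|\lesssim\|U\|_{W^{2,\infty}}\|U\|_{H^m}^2\lesssim\epsilon\|U\|_{H^m}^2 .$$
In the same way, since $A^{jk}(0)=\delta^{jk}\mathrm{Id}$, we have $E=\|u\|_{\dot H^N}^2+O(\epsilon\|u\|_{H^N}^2)$. Gronwall's inequality gives $\|u\|_{H^N}\lesssim\epsilon$ on $[0,t_*]$.

Next, $v_t=J\bar Lv+O(\epsilon^3)$, where $\bar L$ is averaged between $u^{\rm app}$ and $u$. Since $|\partial_t\bar A|\lesssim\epsilon$,
$$\frac d{dt}\bar\ell(v,v)\lesssim\epsilon\|\nabla v\|^2+\epsilon^3\|\nabla v\|,\qquad\bar\ell(v,v)\sim\|\nabla v\|^2 .$$
Thus $\|v\|_{H^1}\lesssim\epsilon^2$, and interpolation gives $\|v\|_{H^{N-1}}=o(\epsilon)$. This improves the assumption on $v$. By Lemma 7, $u$ is smooth on all of $[0,\tau_0/\epsilon]$, and there $\|u-\epsilon u^{(1)}\|_{H^s}=o(\epsilon)$.

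**Step 4: scaling.** Let $\Lambda$ be a large integer and take $\epsilon=\Lambda^{1-s}$, which is small because $s>1$. The function $\Lambda^{-1}u(\Lambda^2t,\Lambda x)$ is a smooth mean-zero solution of (1) on $\mathbb T^2$. This rescaling multiplies $\dot H^s$ norms by $\Lambda^{s-1}=\epsilon^{-1}$.

By (23), its $\dot H^s$ norm is $\Gamma^{-1}+o(1)$ at time $0$, and at least $\Gamma-o(1)$ at time
$$\frac{\tau_0}{\epsilon\Lambda^2}=\tau_0\Lambda^{s-3}.$$
This time tends to zero as $\Lambda\to\infty$, because $s<3$. Letting $\Gamma\to\infty$, with $\Lambda$ sufficiently large for each $\Gamma$, proves the theorem. ∎
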